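\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Ef}{\mathrm{Ef}}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
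\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}

\title{Tannaka duality for nuclear modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that quasi-compact separated rigid analytic spaces, and all maps between them, are determined by their symmetric monoidal categories of nuclear modules. The functors are not required to be continuous, right t-exact, or linear over solid modules, since these properties turn out to be automatic. We obtain the same result for perfectoid Tate rings and for all Noetherian formal schemes.
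\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a commutative ring. One can read off $A$ from its derived category $D(A)$ as the endomorphism ring of the unit. Moreover, every colimit preserving symmetric monoidal functor $D(A)\to D(B)$ is extension of scalars along a unique homomorphism. We call such functors tensor functors, and write $\Fun^\otimes$ for the space that they form. Tannaka duality extends this observation to global objects:

\begin{theorem}[\cite{Bhatt}]\label{thm bhatt}
Let $X$ and $Y$ be quasi-compact quasi-separated schemes. Then pullback defines an equivalence $\Hom(Y,X)\simeq\Fun^\otimes(\QCoh(X),\QCoh(Y))$.
\end{theorem}

In nonarchimedean geometry the role of $\QCoh(X)$ is played by the category $\Nuc(X)$ of nuclear modules of Clausen and Scholze \cite{Analytic,And21,And23}. For a Tate ring $A$, the category $\Nuc(A)$ is generated under colimits and shifts by the Banach module $c_0(A)$ of null sequences. We ask whether theorem \ref{thm bhatt} holds for these categories.

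Even the affine case of this question is not formal. The endomorphisms of the unit recover $A$ only as a discrete ring, and so do not distinguish $\mathbb C_p$ from $\mathbb C_\ell$. The unit also fails to generate. A tensor functor could a priori send $c_0(A)$ to an unbounded complex whose homology is far from Hausdorff.

The first result in this direction is due to Matsukawa, and concerns formal schemes. Here there are two versions of the nuclear category: the original one $\Nuc^\CS$, and a larger one $\Nuc^\Ef$ introduced by Efimov \cite{Efimov}.

\begin{theorem}[\cite{Matsukawa}]\label{thm matsukawa}
Let $k$ be $\mathbb Z$ or a field. The functor $X\mapsto\Nuc^\Ef(X)$, with values in $k$-linear tensor categories, is fully faithful on formal schemes topologically of finite type over $k$. The functor $X\mapsto\Nuc^\CS(X)$ is fully faithful on those which are affine.
\end{theorem}

Matsukawa proves this for a somewhat larger class of formal schemes, and also shows that $\Nuc^\Ef$ determines any Noetherian formal scheme up to isomorphism. These arguments go through torsion modules and through points with values in discrete fields, neither of which is available on a rigid space.

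On the analytic side, Kesting \cite{Kesting} proves a Tannaka duality theorem for analytic stacks. There the functors are assumed to be linear over the whole category of sheaves on the base, so that the topology is part of the input, and they are compared with maps of analytic stacks rather than maps of rigid spaces. Montagnani and Pavia \cite{MP} establish $1$-affineness and K\"unneth formulas for nuclear modules on rigid spaces. Efimov \cite{Efimov} and Levy, Liang and Sosnilo \cite{LLS} give universal properties that describe functors into the nuclear categories of an adic ring.

Our main theorem answers the question for rigid spaces. In its statement, $\Fun^\otimes_K$ denotes tensor functors which are linear over $K$ regarded as a discrete field.

\begin{theorem}\label{thm rigid}
Let $X$ and $Y$ be rigid spaces over a nonarchimedean field $K$, with $X$ quasi-compact and separated. Then pullback defines an equivalence
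\[
\Hom_K(Y,X)\simeq\Fun^\otimes_K(\Nuc(X),\Nuc(Y)).
\]
If $K=\mathbb Q_p$ then the right hand side is all of $\Fun^\otimes(\Nuc(X),\Nuc(Y))$.
\end{theorem}

Most of the work goes into the affine case, where no base field is needed:

\begin{theorem}\label{thm affine}
Let $A$ be a Tate ring. Let $B$ be either an affinoid algebra over a nonarchimedean field or a perfectoid Tate ring. Then extension of scalars defines an equivalence
\[
\Hom_\cont(A,B)\simeq\Fun^\otimes(\Nuc(A),\Nuc(B)).
\]
\end{theorem}

For instance, the group of tensor autoequivalences of $\Nuc(\mathbb C_p)$ is the absolute Galois group of $\mathbb Q_p$.

For an arbitrary target we prove the following. Call a tensor functor right t-exact if it preserves the subcategories generated by $c_0$ under colimits and extensions.

\begin{theorem}\label{thm tate}
Let $A$ and $B$ be Tate rings.
\begin{enumerate}[\normalfont (1)]
\item The homomorphism $A\to B$ induced by any tensor functor $\Nuc(A)\to\Nuc(B)$ is continuous. In particular, $\Nuc(A)$ determines $A$ as a topological ring.
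\item Extension of scalars identifies $\Hom_\cont(A,B)$ with the space of right t-exact tensor functors $\Nuc(A)\to\Nuc(B)$.
\end{enumerate}
\end{theorem}

We do not know whether right t-exactness is automatic for every Tate ring $B$. Our proof that it is automatic for the rings in theorem \ref{thm affine} has three steps.

First, an operator on $c_0(A)$ with rapidly decaying entries can be expressed through the powers of a single weighted shift, and this lets us control its image under a tensor functor. Second, an operator with slow decay factors through a dualizable module over an algebra built from the rapid ones. The tensor powers of the image of this module are uniformly bounded below. When $B$ has totally disconnected spectrum, a quantitative open mapping argument then forces that image to be connective. Third, we descend to $B$ using the cohomology of the sheaf of power bounded functions.

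Our last result removes the finite type and affineness assumptions from theorem \ref{thm matsukawa}, along with the base ring. Its proof is independent of the above and much shorter.

\begin{theorem}\label{thm formal}
Let $X$ and $Y$ be Noetherian formal schemes, and let $\Nuc$ denote either $\Nuc^\CS$ or $\Nuc^\Ef$. Then pullback defines an equivalence $\Hom(Y,X)\simeq\Fun^\otimes(\Nuc(X),\Nuc(Y))$.
\end{theorem}

\subsection{Conventions and notation}

Categories are $\infty$-categories unless they are called ordinary. A tensor category is a presentably symmetric monoidal stable category. We write $1$ for its unit and $\hom$ for mapping spectra. We index t-structures homologically, and call an object static if it lies in the heart.

Tate rings are commutative and complete. Nonarchimedean fields are complete and nontrivially valued. Given a Tate ring $A$ we choose a ring of definition $A_0$ and an element $\varpi\in A_0$ which is a topologically nilpotent unit of $A$, and we set $\|f\|=\inf\{2^{-n}: f\in\varpi^nA_0\}$. The Berkovich spectrum of $A$ is denoted by $\Mcal(A)$, and the completed residue field at a point $x$ by $\Hcal(x)$.

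For a countable set $I$ we let $c_0(I,A)$ be the module of null families, with the supremum norm. Continuous linear maps between such modules are given the operator norm. We put $\NN=\{0,1,2,\ldots\}$.

\section{Nuclear modules}

Our arguments use matrices and norms, so we need a description of $\Nuc(A)$ in those terms. In \ref{subsection banach} we construct a category out of free Banach modules and completely continuous operators, and in \ref{subsection solid} we identify it with $\Nuc(A)$. A description of this kind for adic rings is due to Efimov \cite[\S7]{Efimov}. Throughout this section $A$ is a Tate ring.

\subsection{Free Banach modules}\label{subsection banach}

\begin{notation}
Let $\Pcal_A$ be the ordinary category whose objects are the modules $c_0(I,A)$, with $I$ finite or countably infinite, and whose morphisms are continuous linear maps. It is symmetric monoidal, with $c_0(I,A)\otimes c_0(J,A)=c_0(I\times J,A)$. Set $E=E_A=c_0(\NN,A)$, with basis vectors $e_n$ and coordinate functionals $e_n^*$.

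Let $\Dcal_A$ be the category of additive presheaves of spectra on $\Pcal_A$, with Day convolution. We regard $\Pcal_A$ as a full subcategory of $\Dcal_A$. A tensor functor out of $\Dcal_A$ is the same as an additive symmetric monoidal functor out of $\Pcal_A$.
\end{notation}

Every object of $\Pcal_A$ is a retract of $E$, so $\Dcal_A$ is the derived category of right modules over the discrete ring $\End(E)$. It therefore has a t-structure whose heart has $E$ as a compact projective generator. Tensor products of connective objects are connective, and the unit is compact. Every object is a filtered colimit of bounded complexes in $\Pcal_A$, and a morphism from such a complex to a complex of static objects is represented by a chain map.

A continuous homomorphism $p:A\to B$ induces a tensor functor $p^*:\Dcal_A\to\Dcal_B$. Its right adjoint $p_*$ is t-exact and conservative, and preserves colimits.

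\begin{notation}
For a function $a:\NN\to\NN$ let $T_a:E\to E$ be the diagonal operator with entries $\varpi^{a(n)}$. Put
\[
\Lambda=\{a: a(n)\to\infty\},\qquad \Lambda'=\{a: a(n)/(n^2+1)\to\infty\}.
\]
Let $b:E\otimes E\to 1$ be the pairing $\sum_n e_n^*\otimes e_n^*$. For $a\in\Lambda$ let $c_a:1\to E\otimes E$ be the element $\sum_n\varpi^{a(n)}e_n\otimes e_n$. Then
\begin{equation}\label{eq trace}
T_a=(b\otimes\id)\circ(\id\otimes c_a).
\end{equation}
The sets $\Lambda$ and $\Lambda'$ are filtered under the relation $a\geq a'$. Using $T_{a-a'}$ as transition maps, define objects of $\Dcal_A$ by
\[
V=V_A=\colim_{a\in\Lambda}E,\qquad V'=V'_A=\colim_{a\in\Lambda'}E.
\]
They are static. The maps $T_a$ identify each of them with a subobject of $E$, namely the union of the images of the relevant $T_a$.
\end{notation}

\begin{remark}\label{remark U}
Let $U$ be $V$ or $V'$, and let $\Lambda_U$ be the corresponding index set. Each element of $\Lambda_U$ is a sum of two elements of $\Lambda_U$. This has the following consequences.
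\begin{enumerate}[\normalfont (i)]
\item A map $E\to U$ is the same as a sequence of functionals $\xi_n:E\to A$ such that $\varpi^{-a(n)}\xi_n$ is bounded for some $a\in\Lambda_U$.
\item The maps $T_a:U\to U$ induce an isomorphism $\colim_{a\in\Lambda_U}U\simeq U$.
\item The object $U^{\otimes i}$ is the union of the images of $T_a^{\otimes i}$ in $E^{\otimes i}$, for $a\in\Lambda_U$. For each such $a$, the map $c_a$ factors through $U\otimes U$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop nu}
Let $\Ncal_A$ be the localizing subcategory of $\Dcal_A$ generated by $V$.
\begin{enumerate}[\normalfont (1)]
\item $\Ncal_A$ is a tensor subcategory, and its inclusion has a right adjoint $\nu$ which is a tensor functor. On $\Pcal_A$ it is given by sending $M$ to the presheaf of completely continuous maps into $M$. In particular $\nu(E)=V$.
\item For any tensor category $\Ccal$, composition with $\nu$ embeds $\Fun^\otimes(\Ncal_A,\Ccal)$ as a union of components in the space of symmetric monoidal functors $\Pcal_A\to\Ccal$.
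\end{enumerate}
\end{proposition}

\begin{proof}
A map into $c_0(I,A)$ is completely continuous, meaning that it is a norm limit of maps of finite rank, exactly when its coordinate functionals tend to zero. Such maps form an ideal of $\Pcal_A$, so they define a subfunctor $\nu(M)\subseteq M$. We have $\nu(1)=1$ and $\nu(E)=V$.

If $c:\NN\times\NN\to\NN$ tends to infinity then $c(i,j)\geq a(i)+a(j)$, where
\[
a(n)=\lfloor\tfrac12\min\{c(i,j):\max(i,j)\geq n\}\rfloor.
\]
Thus $V\otimes V=\nu(E\otimes E)$. It follows that $\nu$ is symmetric monoidal on $\Pcal_A$. It therefore extends to a tensor endofunctor of $\Dcal_A$ with values in $\Ncal_A$, equipped with a monoidal transformation $\epsilon:\nu\to\id$.

Both $\epsilon_{\nu(E)}$ and $\nu(\epsilon_E)$ are given by the isomorphism of remark \ref{remark U}(ii). Hence $\nu$ is right adjoint to the inclusion of its essential image, which is $\Ncal_A$. This proves (1).

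Since $\nu:\Dcal_A\to\Ncal_A$ preserves colimits it also has a right adjoint. That adjoint is fully faithful because the left adjoint is. So $\nu$ is a symmetric monoidal localization, which gives (2).
\end{proof}

\subsection{Comparison with solid modules}\label{subsection solid}

Let $D_\blacksquare(A)$ be the category of $A$-modules in solid complexes. We use two standard facts about it, for which see \cite[\S3]{And23} and \cite[\S2]{AM}.
\begin{itemize}
\item Passing to the associated condensed module is a symmetric monoidal functor $\Pcal_A\to D_\blacksquare(A)$, compatible with extension of scalars.
\item $\Nuc(A)$ is the localizing subcategory generated by the image of this functor.
\end{itemize}
Let $L:\Dcal_A\to D_\blacksquare(A)$ be the resulting tensor functor.

\begin{proposition}\label{prop comparison}
The functor $L$ restricts to an equivalence $\Ncal_A\simeq\Nuc(A)$ which sends $V$ to $c_0(A)$.
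\end{proposition}

\begin{proof}
The coordinates of a continuous map from a profinite set to $E$ tend to zero uniformly, so $L(V)=L(E)=c_0(A)$. It remains to prove that $\hom(V,M)\to\hom(LV,LM)$ is an equivalence for all $M$.

The map $\hom(1,M)\to\hom(1,LM)$ is an equivalence, since this holds on $\Pcal_A$ and both sides preserve colimits. Let $\gamma:\hom(E,M)\to\hom(LE,LM)$ be the canonical map. For $a\in\Lambda$, applying first $c_a$ and then $b$ gives
\[
\delta_a:\hom(LE,LM)\to\hom(1,L(E\otimes M))\simeq\hom(1,E\otimes M)\to\hom(E,M).
\]
By \eqref{eq trace}, both $\delta_a\gamma$ and $\gamma\delta_a$ are precomposition with $T_a$.

Let $\Phi$ be the fiber of $\gamma$, with boundary map $\partial:\Omega\hom(LE,LM)\to\Phi$. The first identity shows that the action of $T_a$ on $\Phi$ factors through $\partial$, and the second shows that this action kills $\partial$. Hence $T_aT_{a'}$ acts on $\Phi$ by zero for all $a,a'\in\Lambda$. The fiber of $\hom(V,M)\to\hom(LV,LM)$ is thus the limit of a pro-zero system, and so it vanishes.
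\end{proof}

From now on we identify $\Nuc(A)$ with $\Ncal_A$. In sections \ref{section continuity} and \ref{section connectivity}, connectivity and homotopy objects always refer to the t-structure of $\Dcal_A$.

\section{Continuity}\label{section continuity}

This section contains the proof of theorem \ref{thm tate}. Part (1) is established in \ref{subsection homomorphism}, by means of a uniform boundedness principle for tensor functors. In \ref{subsection exact} we use that principle to identify the images of $V$ and $V'$ whenever they are connective, and deduce part (2).

\begin{notation}\label{notation F}
In this section and the next we fix Tate rings $A,B$ and a tensor functor $F:\Nuc(A)\to\Nuc(B)$. We also write $F$ for the composite $F\nu:\Dcal_A\to\Dcal_B$. Set $W=F(E)=F(V)$, and let $\varphi:A\to B$ be the map induced on endomorphisms of the unit.
\end{notation}

\subsection{The induced homomorphism}\label{subsection homomorphism}

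\begin{proposition}\label{prop continuous}
The homomorphism $\varphi$ is continuous. Moreover, for every $M$ in $\Pcal_A$ and every map $x:E_B\to F(M)$, the assignment $\ell\mapsto F(\ell)x$ is a continuous map $\Hom(M,A)\to\Hom(E_B,B)$.
\end{proposition}

We prepare for the proof with two lemmas.

\begin{lemma}\label{lemma factor}
For each $a\in\Lambda$ there is a factorization of $F(T_a)$ as $W\xrightarrow{z}Q\xrightarrow{y}W$, where $Q$ is a bounded complex in $\Pcal_B$. The map $zy$ is represented by a chain map with completely continuous components.
\end{lemma}

\begin{proof}
Since the unit is compact, $F(c_a)$ factors through $W\otimes Q$ for some bounded complex $Q$ and some $y:Q\to W$. Formula \eqref{eq trace} then provides $z$. As $W$ belongs to $\Ncal_B$, the map $z$ factors through $\nu(Q)$, which is the complex with terms $\nu(Q_i)$. This gives the second assertion.
\end{proof}

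\begin{lemma}\label{lemma bounded}
For every $M$ in $\Pcal_A$ and $x:E_B\to F(M)$, the functionals $F(\ell)x$ with $\|\ell\|\leq1$ form a bounded set.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift operator on $E$ given by $(\sigma v)_k=v_{k+1}$. Let $S=T_{\id}\sigma$, so that $(Sv)_k=\varpi^kv_{k+1}$. Given a sequence of functionals $\ell_k$ on $M$ of norm at most $1$, define $g:M\to E$ by $g(v)_k=\varpi^k\ell_k(v)$. Then
\[
e_0^*S^kg=\varpi^{k(k+1)/2}\ell_k.
\]
By lemma \ref{lemma factor} we can factor $F(S)=yz$ through a bounded complex. Put $u=zy$. For $k\geq1$ we obtain
\[
\varphi(\varpi)^{k(k+1)/2}F(\ell_k)x=(F(e_0^*)y)\circ u^{k-1}\circ(zF(g)x).
\]
Choose chain maps representing $F(e_0^*)y$, $u$ and $zF(g)x$. Their components in degree $0$ are bounded operators, so the norm of the right hand side grows at most exponentially in $k$. Since $\varphi(\varpi)$ is a unit, $\|F(\ell_k)x\|\leq C^{k^2}$ for some $C$.

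If the set in the statement were unbounded, we could choose $\ell_k$ with $\|F(\ell_k)x\|\geq2^{k^3}$. This contradicts the estimate.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop continuous}]
We have $F(\varpi^n\ell)=\varphi(\varpi)^nF(\ell)$. By lemma \ref{lemma bounded}, both assertions will follow once we know that $\varphi(\varpi)$ is topologically nilpotent; the first is the case $M=A$. By the spectral radius formula \cite[Theorem 1.3.1]{Berkovich}, we must show that the image $\lambda$ of $\varphi(\varpi)$ in each completed residue field $\Hcal$ of $B$ satisfies $|\lambda|<1$.

Factor $F(T_{\id})=yz$ as in lemma \ref{lemma factor}, and put $u=zy$ and $v_n=zF(e_n)$. Let $Q_\Hcal$ be the termwise base change of $Q$. In $H_0(Q_\Hcal)$ we have $uv_n=\lambda^nv_n$. The classes $v_n$ are linearly independent, because $F(e_m^*)yv_n$ equals $\lambda^n\neq0$ for $m=n$ and vanishes otherwise.

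The components of $u$ are completely continuous, so Riesz theory applies to them \cite[\S7]{Serre}. Each term of $Q_\Hcal$ is the direct sum of a finite dimensional $u$-stable subspace and a $u$-stable subspace on which $u-\mu$ is invertible for all $\mu\in\Hcal$ with $|\mu|\geq1$. We may take these to be the kernel and the image of a single polynomial in $u$, so that they form subcomplexes. If $|\lambda|\geq1$ then all the $v_n$ lie in the homology of the finite dimensional subcomplex, which is impossible.
\end{proof}

In what follows we use $\varphi(\varpi)$ as the topologically nilpotent unit of $B$, and denote it again by $\varpi$.

\subsection{Right t-exact functors}\label{subsection exact}

A monoidal natural transformation is invertible on dualizable objects. The last step in the next proof adapts the usual argument for this fact, with \eqref{eq trace} in place of a duality.

\begin{proposition}\label{prop recognition}
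Let $U$ be $V$ or $V'$, and assume that $F(U_A)$ is connective.
\begin{enumerate}[\normalfont (1)]
\item There is a unique map $\alpha:F(U_A)\to U_B$ such that $e_n^*\alpha=F(e_n^*)$ for all $n$.
\item For every functional $\ell:E_A^{\otimes i}\to A$, with base change $\ell_B$, we have $F(\ell)=\ell_B\alpha^{\otimes i}$ on $F(U_A)^{\otimes i}$.
\item The map $\alpha$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Maps from a connective object to a static one form a discrete space, and are determined by their composites with maps out of $E_B$. Any map $x:E_B\to F(U_A)^{\otimes i}$ has the form $F(T_a^{\otimes i})x'$ for some $a\in\Lambda_U$ and $x':E_B\to W^{\otimes i}$.

For $i=1$ this gives $F(e_n^*)x=\varpi^{a(n)}F(e_n^*)x'$, and the functionals $F(e_n^*)x'$ are bounded by lemma \ref{lemma bounded}. By remark \ref{remark U}(i), the map $F(U_A)\to\prod_\NN1$ with components $F(e_n^*)$ lands in the subobject $U_B$. This proves (1).

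Assertion (2) holds by construction when $\ell$ is a finite combination of coordinates. In general, let $\ell^{(r)}$ be the part of $\ell$ involving the coordinates with indices at most $r$. Then $\ell^{(r)}T_a^{\otimes i}$ converges in norm to $\ell T_a^{\otimes i}$. Proposition \ref{prop continuous} shows that $F(\ell)x$ is the limit of the functionals $F(\ell^{(r)})x=\ell^{(r)}_B\alpha^{\otimes i}x$. These converge pointwise to $\ell_B\alpha^{\otimes i}x$, which proves (2).

Let $a\in\Lambda_U$. Comparing coordinates gives $(\alpha\otimes\alpha)F(c_a)=c_a$ and $\alpha F(T_a)=T_a\alpha$, while (2) gives $b(\alpha\otimes\alpha)=F(b)$. Hence the map
\[
\beta_a=(b\otimes\id)(\id\otimes\alpha\otimes\id)(\id\otimes F(c_a)):U_B\to F(U_A)
\]
satisfies $\alpha\beta_a=T_a$ and $\beta_a\alpha=F(T_a)$.

The first identity and remark \ref{remark U}(ii) show that $\alpha$ is surjective on homotopy objects. Suppose that $x:E_B[j]\to F(U_A)$ satisfies $\alpha x=0$. By the same remark, $x=F(T_a)x'$ for some $a\in\Lambda_U$ and $x':E_B[j]\to F(U_A)$. Since $T_a$ is injective on $U_B$ we get $\alpha x'=0$. Therefore $x=\beta_a\alpha x'=0$, which proves (3).
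\end{proof}

\begin{corollary}\label{coro connective}
Extension of scalars identifies $\Hom_\cont(A,B)$ with the space of those tensor functors $F$ for which $W$ is connective.
\end{corollary}

\begin{proof}
Extension of scalars sends $V_A$ to $V_B$, and determines the homomorphism it comes from. Conversely, assume that $W$ is connective. Each $M$ in $\Pcal_A$ is a retract of $E$ compatibly with coordinates. Proposition \ref{prop recognition} thus gives a unique isomorphism $\alpha_M:F(M)\to\nu(\varphi^*M)$ compatible with coordinates.

These isomorphisms are natural by part (2) of that proposition, and monoidal by uniqueness. All the objects involved are static, so there are no higher coherences to check. Any monoidal natural isomorphism between these two functors on $\Pcal_A$ is compatible with coordinates, and so equals $\alpha$. By proposition \ref{prop nu}, the space of isomorphisms $F\simeq\varphi^*$ is contractible.
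\end{proof}

\begin{proof}[Proof of theorem \ref{thm tate}]
Part (1) is contained in proposition \ref{prop continuous}. Extension of scalars is right t-exact, and $W$ is connective whenever $F$ is right t-exact. So (2) follows from corollary \ref{coro connective}.
\end{proof}

\section{Connectivity}\label{section connectivity}

We keep notation \ref{notation F}. In view of corollary \ref{coro connective}, theorem \ref{thm affine} reduces to the following statement.

\begin{theorem}\label{thm connectivity}
If $B$ is an affinoid algebra over a nonarchimedean field, or a perfectoid Tate ring, then $W$ is connective.
\end{theorem}

In \ref{subsection rapid} we prove, for arbitrary $B$, that $W$ is bounded below and that $F(V')$ is connective. In \ref{subsection td} we combine these facts to treat rings with totally disconnected spectrum. The theorem is deduced from that case in \ref{subsection descent}.

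\subsection{Boundedness and rapid decay}\label{subsection rapid}

\begin{remark}\label{remark images}
By remark \ref{remark U}(ii), each $\pi_iW$ is the filtered union of the images of the maps $F(T_a)$, for $a\in\Lambda$.
\end{remark}

\begin{lemma}\label{lemma N}
There is an integer $N\geq0$ such that $W$ is $(-N)$-connective.
\end{lemma}

\begin{proof}
Otherwise, by remark \ref{remark images}, there are integers $i_j\to-\infty$ and functions $a_j\in\Lambda$ such that $F(T_{a_j})$ is nonzero on $\pi_{i_j}W$. A diagonal argument produces $a\in\Lambda$ such that, for each $j$, we have $a\leq a_j$ outside a finite set. Each $T_{a_j}$ then factors through $T_a$, so $F(T_a)$ is nonzero on every $\pi_{i_j}W$. This contradicts lemma \ref{lemma factor}.
\end{proof}

We fix such an $N$. Since $E^{\otimes n}\simeq E$, the same bound applies to $W^{\otimes n}$ for all $n\geq1$.

\begin{lemma}\label{lemma rapid}
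The object $F(V')$ is connective.
\end{lemma}

\begin{proof}
Let $S=\varpi^cT_{\id}\sigma$, where $\sigma$ is the shift and $c\geq0$. Factor $F(S)=yz$ through a bounded complex $Q$, and represent $zy$ by a chain map $u$. Increasing $c$ multiplies $z$ and $u$ by a power of $\varpi$, so we may assume that all components of $u$ have norm less than $1$.

Put $s(k)=ck+k(k-1)/2$ and $b_s=b(T_s\otimes T_s)$. From $T_sS=\sigma T_s$ and $b-b(\sigma\otimes\sigma)=e_0^*\otimes e_0^*$ we get
\begin{equation}\label{eq shift}
b_s-b_s(S\otimes S)=e_0^*\otimes e_0^*.
\end{equation}

Represent $F(e_0^*)y$ by a chain map $\xi:Q\to B$. The functionals $\xi u^k$ tend to zero, so they are the coordinates of a chain map $\theta:Q\to E_B$ with $\theta u=\sigma\theta$. Consider the equation
\[
h\circ(\id-u\otimes u)=\xi\otimes\xi
\]
for a map $h:Q\otimes Q\to1$ in the homotopy category. It is solved by $h=b(\theta\otimes\theta)$. By \eqref{eq shift} and the identity $F(S)y=yu$, it is also solved by $h=F(b_s)(y\otimes y)$. The geometric series inverts $\id-u\otimes u$, so the two solutions agree.

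Composing with $z\otimes z$ and using \eqref{eq shift} again, we find
\[
F(b_s)=F(e_0^*)\otimes F(e_0^*)+b(\theta z\otimes\theta z).
\]
It follows that $F(T_{3s})=(F(b_s)\otimes\id)(\id\otimes F(c_s))$ factors through $(F(e_0^*),\theta z):W\to B\oplus E_B$. In particular it kills $\pi_iW$ for $i<0$.

For each $a\in\Lambda'$, the transition map from $a$ to $\lfloor a/2\rfloor$ factors through $T_{3s}$, because $s$ grows quadratically. Hence $F(V')=\colim_{\Lambda'}W$ is connective.
\end{proof}

\begin{notation}
Let $m(k)=k^3$, and let $R_A$ be the colimit of the sequence $E\xrightarrow{T_m}E\xrightarrow{T_m}\cdots$ in $\Dcal_A$. We call a sequence of scalars or operators $d_k$ moderate if $\|d_k\|\leq2^{C(m(k)+1)}$ for some $C$. Thus $R_A$ is the subobject of $\prod_\NN1$ whose sections over $E$ are the moderate sequences of functionals. Termwise multiplication makes it a static commutative algebra.
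\end{notation}

\begin{corollary}\label{coro R}
There is an isomorphism of commutative algebras $F(R_A)\simeq R_B$.
\end{corollary}

\begin{proof}
Since $m\in\Lambda'$, the object $R_A$ is also the colimit of copies of $V'$ along $T_m$. Lemma \ref{lemma rapid} and proposition \ref{prop recognition} give an isomorphism of static objects $F(R_A)\simeq R_B$ compatible with coordinates. The coordinates are algebra maps and are jointly injective on $R_B$, so this is an isomorphism of algebras.
\end{proof}

\subsection{Totally disconnected rings}\label{subsection td}

\begin{definition}
A Tate ring $B$ is totally disconnected if it is uniform and its idempotents separate the points of $\Mcal(B)$. For such a ring we use the spectral norm, which defines the topology.
\end{definition}

\begin{proposition}\label{prop td}
If $B$ is totally disconnected then $W$ is connective.
\end{proposition}

The hypothesis on $B$ enters only through the next lemma. It matters that the bound there does not depend on $d$.

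\begin{lemma}\label{lemma open mapping}
Let $B$ be totally disconnected and let $d$ be an endomorphism of $E_B$. Let $d^{(1)},\ldots,d^{(n)}$ be the endomorphisms of $E_B^{\otimes n}$ which apply $d$ in one factor. Suppose that $\sum_id^{(i)}s_i=\id$, where $\|s_i\|\leq M$. Then $d$ has a right inverse of norm at most $3^nM$.
\end{lemma}

\begin{proof}
Put $\epsilon=3^{-n}/M$ and fix $x\in\Mcal(B)$. On $c_0(\NN,\Hcal(x))$ consider the supremum norm $\|\cdot\|_x$ and the equivalent norm
\[
\|v\|'=\inf_w\max(\epsilon\|w\|_x,\|v-dw\|_x).
\]
As maps from the first norm to the second, the identity has norm at most $1$ and $d$ has norm at most $\epsilon$. So each $d^{(i)}$ has norm at most $\epsilon$ for the corresponding tensor product norms. Over a nonarchimedean field the tensor product norm is multiplicative on elementary tensors \cite[Proposition 17.4]{Schneider}. Therefore
\[
(\|v\|')^n=\|v^{\otimes n}\|'=\Big\|\sum_id^{(i)}s_i(v^{\otimes n})\Big\|'\leq\epsilon M\|v\|_x^n,
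\]
that is, $\|v\|'\leq\|v\|_x/3$.

Now let $v\in E_B$ have norm at most $r$, with $r>0$. For each $x$ we have found $w\in c_0(\NN,\Hcal(x))$ with
\[
\|v-dw\|_x<r/2,\qquad\|w\|_x<r/\epsilon.
\]
The clopen sets cut out by idempotents form a basis of the compact space $\Mcal(B)$. An element of $B$ which is nonzero at $x$ is invertible on such a neighborhood of $x$, so $B$ has dense image in $\Hcal(x)$. We may thus take $w$ in $E_B$. The two inequalities then hold in a neighborhood of $x$, and patching with idempotents gives a single $w\in E_B$ for which they hold everywhere.

Repeat this with $v-dw$ in place of $v$ and sum the resulting series. We obtain a solution of $dw=v$ with $\|w\|\leq r/\epsilon$. The solutions for the vectors $v=e_j$ are the columns of the required right inverse.
\end{proof}

\begin{lemma}\label{lemma powers}
Let $B$ be totally disconnected and let $P$ be a compact $R_B$-module in $\Dcal_B$. Assume that all tensor powers of $P$ over $R_B$ are $(-N)$-connective. Then $P$ is connective.
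\end{lemma}

\begin{proof}
The module $G=R_B\otimes E_B$ is a static compact projective generator. For $M,M'$ in $\Pcal_B$, a map of modules $R_B\otimes M\to R_B\otimes M'$ is the same as a moderate sequence of maps $M\to M'$. Composition and tensor product are computed termwise.

Suppose that the lowest nonzero homotopy object $H$ of $P$ lies in degree $-j<0$. Since $P$ is compact, $H$ is finitely presented. As $G\oplus G\simeq G$, we may write $H$ as the cokernel of an endomorphism $d=(d_k)$ of $G$.

Let $n>N$. The homotopy object in degree $-jn$ of the $n$-th tensor power of $P$ vanishes. This object is the joint cokernel of $d^{(1)},\ldots,d^{(n)}$ on the projective module $R_B\otimes E_B^{\otimes n}$. Hence there are moderate sequences $(s_{i,k})_k$ with $\sum_id_k^{(i)}s_{i,k}=\id$ for all $k$.

By lemma \ref{lemma open mapping}, the maps $d_k$ have a moderate sequence of right inverses. So $d$ is surjective and $H=0$, a contradiction.
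\end{proof}

\begin{proof}[Proof of proposition \ref{prop td}]
By remark \ref{remark images} it is enough to show that $F(T_a)$ factors through a connective object, for each $a\in\Lambda$. Choose $\rho\in\Lambda$ growing so slowly that $a(n)/(m(\rho(n))+1)\to\infty$. Let $\tau=T_{m\circ\rho}$, and let $M$ be the colimit of $E\xrightarrow{\tau}E\xrightarrow{\tau}\cdots$ in $\Dcal_A$. The diagonal operators $T_a\tau^{-j}$ are bounded for all $j$, so $T_a$ factors through $M$. We will prove that $F(M)$ is connective.

The formula $(r\cdot v)_n=r_{\rho(n)}v_n$ makes $M$ an $R_A$-module. The indicator function of the diagonal in $\NN\times\NN$ is an idempotent of $R_A\otimes R_A$, and multiplication identifies the corresponding direct factor with $R_A$. Hence the $n$-th tensor power of $M$ over $R_A$ is a direct summand of $M^{\otimes n}$. It is the summand supported on those tuples of indices on which $\rho$ is constant. In particular, it is static.

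It follows that $M$ is a self dual $R_A$-module. The evaluation map sends $v\otimes v'$ to the sequence $\big(\sum_{\rho(n)=k}v_nv'_n\big)_k$. These sums are finite, and the sequence is moderate by the ultrametric inequality. The coevaluation map is given by the indicator function of the diagonal. The triangle identities are identities between maps of static objects, and they are immediate in coordinates.

By corollary \ref{coro R}, $F(M)$ is a dualizable $R_B$-module, and so it is compact. Its $n$-th tensor power over $R_B$ is a retract of $F(M^{\otimes n})$. The latter is a sequential colimit of copies of $W^{\otimes n}$, and is therefore $(-N)$-connective. Lemma \ref{lemma powers} finishes the proof.
\end{proof}

\subsection{Descent}\label{subsection descent}

\begin{definition}
Let $B$ be a Tate ring and $f\in B$. An $f$-resolution of $B$ is a coaugmented cosimplicial Tate ring $B\to B^\bullet$ with the following properties:
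\begin{enumerate}[\normalfont (a)]
\item Each $B^n$ is totally disconnected.
\item There is a compatible system of rings of definition $B_0\to B_0^\bullet$, with $f\in B_0$, such that $f$ annihilates the cohomology of the complex $B_0\to B_0^0\to B_0^1\to\cdots$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma descent}
If $B$ admits an $f$-resolution then some power of $f$ annihilates $\pi_iW$ for all $i<0$.
\end{lemma}

\begin{proof}
After replacing $\varpi$ by a power we may assume that it lies in $B_0$. Let $p_n:B\to B^n$ be the structure maps, and set
\[
\overline1=\Tot\,p_{\bullet*}1,\qquad\overline V=\Tot\,p_{\bullet*}V_{B^\bullet}.
\]
The sections of $p_{n*}1$ over $E_B$ are $(\prod_\NN B^n_0)[1/\varpi]$. Those of $p_{n*}V_{B^n}$ are $\colim_\Lambda(\prod_{\NN\times\NN}B_0^n)[1/\varpi]$. Products and filtered colimits are exact. So the cofibers of $1\to\overline1$ and $V_B\to\overline V$ are concentrated in degrees at most $1$, and their homotopy objects are killed by $f$. Consequently, $g=f^{N+2}$ kills every map from a $(-N)$-connective object to the fiber or the cofiber of either map.

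Propositions \ref{prop td} and \ref{prop recognition} apply to $p_n^*F$ and give isomorphisms $\alpha_n:p_n^*W\simeq V_{B^n}$. These are compatible with the cosimplicial structure by uniqueness, and the spaces of maps $W\to p_{n*}V_{B^n}$ are discrete. They therefore assemble to a map $\overline\alpha:W\to\overline V$. By the previous paragraph, $g\overline\alpha$ lifts to a map $\alpha:W\to V_B$.

Consider
\[
\delta=g^2F(b)-b(\alpha\otimes\alpha):W\otimes W\to1.
\]
We have $p_0^*\delta=0$ by proposition \ref{prop recognition}(2). The space of maps $W\otimes W\to\overline1$ is a totalization of discrete spaces, so it embeds in its term of degree zero. Thus $\delta$ factors through the fiber of $1\to\overline1$, and $g\delta=0$.

It now follows from \eqref{eq trace} that $g^3F(T_a)$ factors through $\alpha$, for every $a\in\Lambda$. Since $V_B$ is connective, remark \ref{remark images} shows that $g^3$ kills $\pi_iW$ for $i<0$.
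\end{proof}

To construct resolutions of affinoid algebras we use a theorem of Bartenwerfer and van der Put (\cite[Theorem 3.15]{vdP}; see also \cite[\S1]{KST}). It implies that if $\mathbb D$ is a closed unit polydisc over $K$ and $\Ocal^\circ$ is its sheaf of power bounded functions, then $H^i(\mathbb D,\Ocal^\circ)$ is killed by every $\eta\in K$ with $|\eta|<1$, for all $i>0$. These groups agree with \v Cech cohomology \cite[1.4.4]{vdP}. The use of the discriminant in the next proof follows \cite[\S1]{KST}.

\begin{lemma}\label{lemma resolution}
Let $B$ be an affinoid algebra over an algebraically closed nonarchimedean field $K$, and assume that $B$ is a domain. Then $B$ admits an $f$-resolution for some $f\neq0$.
\end{lemma}

\begin{proof}
Let $Y=\Sp(B)$. Choose a Noether normalization $q:Y\to\mathbb D$, given by functions $t_1,\ldots,t_d$. We first arrange that $q$ is generically \'etale. Since $B$ is excellent it has a regular maximal ideal $y$. Let $g_1,\ldots,g_d\in B$ be a regular system of parameters at $y$. For small $\epsilon\in K$ the functions $t_i+\epsilon g_i$ define a map with the same reduction as $q$, which is again finite \cite[6.3.5]{BGR}. Its Jacobian at $y$ is a monic polynomial in $\epsilon$, so we can choose $\epsilon$ to make the map \'etale at $y$.

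Choose $f_1,\ldots,f_r\in B^\circ$ forming a basis for the extension of fraction fields, and let $h=\det(\Tr(f_if_j))\neq0$. For a rational subdomain $U\subseteq\mathbb D$, the trace $\Ocal(q^{-1}U)\to\Ocal(U)$ preserves power bounded elements. Indeed, on the dense locus where $h\neq0$ it is given by summing over fibers.

Cramer's rule expresses $hv$ in terms of the traces $\Tr(vf_j)$. It follows that multiplication by $h$ on $q_*\Ocal_Y^\circ$ factors through $(\Ocal_{\mathbb D}^\circ)^r$. Fix $\eta\in K$ with $0<|\eta|<1$. Then $\eta h$ kills the \v Cech cohomology of $q_*\Ocal_Y^\circ$ in positive degrees.

For a finite set $\Sigma$ of finite rational covers of $\mathbb D$, let $U_\Sigma$ be the fiber product over $\mathbb D$ of the disjoint unions of these covers. Let $Y_\Sigma^\bullet$ be the \v Cech nerve of $Y\times_{\mathbb D}U_\Sigma\to Y$. Define $B_0^n$ to be the $\eta$-adic completion of $\colim_\Sigma\Ocal^\circ(Y_\Sigma^n)$, and put $B^n=B_0^n[1/\eta]$ and $B_0=B^\circ$.

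Before completion, the augmented complex has torsion free terms and its cohomology is killed by $\eta h$. Its termwise completion is its derived completion, whose cohomology is killed by $f=(\eta h)^2$. This verifies condition (b).

Each $B^n$ is the completion of a ring for a power multiplicative seminorm, so it is uniform. Its spectrum embeds in the limit of the Berkovich spectra of the $Y_\Sigma^n$. Given two distinct points of the Berkovich polydisc, there is a finite rational cover with no member containing both. So a connected component of $\Mcal(B^n)$ embeds in a single fiber of $q$. These fibers are finite, and hence $\Mcal(B^n)$ is a totally disconnected compact space. By Shilov's idempotent theorem \cite[Theorem 7.4.1]{Berkovich} its clopen subsets come from idempotents, which verifies (a).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm connectivity}]
Assume first that $B$ is perfectoid. There is an affinoid pro-\'etale cover of $\Spa(B,B^\circ)$ whose \v Cech nerve consists of strictly totally disconnected perfectoid spaces \cite[Lemmas 7.18 and 7.19]{Diamonds}. Each connected component of such a space has a unique point of rank one, so the corresponding rings are totally disconnected in our sense. The augmented \v Cech complex of $\Ocal^+$ is almost exact \cite[Proposition 8.8]{Diamonds}. We thus have a $\varpi$-resolution. Since $\varpi$ is a unit, lemma \ref{lemma descent} shows that $W$ is connective.

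Assume now that $B$ is affinoid over $K$. We argue by induction on the dimension, starting from the zero ring. Suppose that $W$ is not connective. By lemma \ref{lemma N} it has a lowest nonzero homotopy object $H$, in some degree $-j<0$. For a continuous map $p:B\to B'$ write $H_{B'}=\pi_{-j}(p_*p^*W)$. This vanishes if the theorem holds for $B'$. We need two facts:
\begin{enumerate}[\normalfont (i)]
\item If $B'=B\widehat\otimes_KK'$, where $K'$ is a completed algebraic closure of $K$, then $H\to H_{B'}$ is injective.
\item If $B'=B/\mathfrak a$ then $H_{B'}=H/\mathfrak aH$.
\end{enumerate}

For (i), let $M$ be in $\Pcal_B$. The sections of $p_*p^*M$ over $E_B$ are the bounded sequences in $M\widehat\otimes_KK'$. Each such sequence lies in $M\widehat\otimes_KK''$ for some closed subspace $K\subseteq K''\subseteq K'$ of countable type, and $K$ is complemented in $K''$ \cite[2.7.1]{BGR}. So $\id\to p_*p^*$ is a filtered colimit of natural transformations which admit retractions. This holds on $\Pcal_B$, and hence on $\Dcal_B$.

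For (ii), the open mapping theorem shows that $M'\mapsto\Hom_\cont(E_B,M\widehat\otimes_BM')$ is exact on finite $B$-modules. Hence $p_*p^*$ agrees with the derived tensor product $-\otimes_BB/\mathfrak a$ on $\Pcal_B$, and therefore on $\Dcal_B$.

By (i) we may assume that $K$ is algebraically closed. The product of the minimal primes of $B$ is nilpotent, so $H/\mathfrak pH\neq0$ for some minimal prime $\mathfrak p$. By (ii) we may replace $B$ by $B/\mathfrak p$, and so assume that $B$ is a domain. Neither step increases the dimension.

Lemmas \ref{lemma descent} and \ref{lemma resolution} now give a nonzero $f\in B$ which acts nilpotently on $H$. On the other hand, (ii) and the inductive hypothesis for $B/f$ give $H=fH$. Hence $H=0$, a contradiction.
\end{proof}

\section{Global Tannaka duality}

We now pass from rings to spaces. Rigid spaces are treated in \ref{subsection rigid} and formal schemes in \ref{subsection formal}. In both cases we obtain information about a tensor functor by applying it to objects supported on a diagonal. Stefanich \cite{Stefanich} uses the diagonal in a related way, to show that tensor functors out of a geometric stack are automatically tame. The following gluing principle serves for both proofs.

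\begin{remark}\label{remark gluing}
Write $\Tcal_X$ for the sheaf which sends $Y$ to the space of tensor functors $\Nuc(X)\to\Nuc(Y)$, linear over the base field if there is one. Suppose that for each affine or affinoid open $U\subseteq X$, restriction identifies $\Nuc(U)$ with the modules over an idempotent algebra $\Ocal_U$ in $\Nuc(X)$. Then $\Tcal_U$ is the subsheaf of $\Tcal_X$ on those $F$ for which $1\to F(\Ocal_U)$ is invertible.

In the cases below $\Ocal_U$ vanishes at every point outside $U$, so the preimage of $\Tcal_U$ under $X\to\Tcal_X$ is $U$. To prove that $X\simeq\Tcal_X$ it therefore suffices to check that each $U\to\Tcal_U$ is an isomorphism, and that the $\Tcal_U$ cover $\Tcal_X$.

Note also that if $X$ is covered by $U_1,\ldots,U_r$ then the fibers of the maps $1\to\Ocal_{U_i}$ have zero tensor product. So a tensor functor with nonzero target cannot kill all the $\Ocal_{U_i}$.
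\end{remark}

\subsection{Rigid spaces}\label{subsection rigid}

Fix a nonarchimedean field $K$. We use the following results of Andreychev (\cite[\S\S4--5]{And21} and \cite[\S\S3--4]{And23}; see also \cite[\S3.3]{MP}).
\begin{itemize}
\item $\Nuc$ is a sheaf for the analytic topology. For a map of affinoid algebras $B\to B'$ we have $\Nuc(B')=\Mod_{B'}(\Nuc(B))$.
\item If $X$ is quasi-compact and separated and $U\subseteq X$ is an affinoid open, then $U'\mapsto\Ocal(U\cap U')$ defines an idempotent algebra $\Ocal_U$ whose category of modules is $\Nuc(U)$.
\item For an affinoid algebra $B$, the functor $D(B)\to\Nuc(B)$ is fully faithful and identifies perfect complexes with dualizable objects.
\end{itemize}
This last functor sends a finite module to the same module with its Banach topology, since a resolution by finite free modules is strictly exact.

\begin{proposition}\label{prop subdomain}
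Let $X$ be quasi-compact and separated, let $U\subseteq X$ be an affinoid open, and let $Y=\Sp(B)$ be affinoid. Let $F:\Nuc(X)\to\Nuc(Y)$ be a $K$-linear tensor functor. Then the classical points at which $F(\Ocal_U)$ has nonzero fiber form an affinoid subdomain $Y_U$ of $Y$, and $F(\Ocal_U)$ restricts to the unit on $Y_U$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{thm rigid}, assuming proposition \ref{prop subdomain}]
We apply remark \ref{remark gluing} to sheaves on affinoid spaces over $K$. The maps $U\to\Tcal_U$ are isomorphisms by theorem \ref{thm affine}.

Let $U_1,\ldots,U_r$ be an affinoid cover of $X$, and let $F$ be as in the proposition. At each classical point of $Y$ some $F(\Ocal_{U_i})$ has nonzero fiber. So the $Y_{U_i}$ form a finite cover by affinoid subdomains, and such a cover is admissible. Hence the $\Tcal_{U_i}$ cover $\Tcal_X$.

Finally, if $K=\mathbb Q_p$ then there is only one continuous homomorphism from $K$ to an affinoid algebra over $K$. By theorem \ref{thm tate}(1), every tensor functor is then $K$-linear.
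\end{proof}

\begin{proof}[Proof of proposition \ref{prop subdomain}]
Choose a closed immersion of $U$ into a polydisc $\mathbb D$ with coordinates $t=(t_1,\ldots,t_n)$. This makes $\Ocal_U$ an algebra over $\Ocal_X\langle t\rangle$, the pullback to $X$ of the algebra $K\langle t\rangle$ in $\Nuc(K)$.

We claim that $\Ocal_U$ is dualizable as an $\Ocal_X\langle t\rangle$-module. This can be checked on an affinoid open $U'\subseteq X$. Since $X$ is separated, $U\cap U'\to U'\times\mathbb D$ is a closed immersion. Near each point of its image it is the graph of a map, so it is a regular immersion. Thus $\Ocal(U\cap U')$ is a perfect $\Ocal(U')\langle t\rangle$-module, as claimed.

By theorem \ref{thm affine}, the composite $\Nuc(K)\to\Nuc(X)\to\Nuc(B)$ is extension of scalars. So $F$ sends $\Ocal_X\langle t\rangle$ to $B\langle t\rangle$. It follows that $Z=F(\Ocal_U)$ is a commutative algebra in perfect complexes over $B\langle t\rangle$, which is idempotent in $\Nuc(B)$.

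Let $\mathfrak m$ be a maximal ideal of $B$ with residue field $\kappa$. The fiber $Z_\kappa$ is a perfect complex over $\kappa\langle t\rangle$; let $S$ be its support. Its tensor square in $\Nuc(\kappa)$ is a perfect complex over $\kappa\langle t,t'\rangle$ with support $S\times S$. By idempotence each $t_i-t_i'$ acts on this square by zero. So $S\times S$ lies in the diagonal, and $S$ is finite. Hence $Z_\kappa$ is a finite dimensional idempotent algebra over $\kappa$, which must be $0$ or $\kappa$.

In either case the cofiber of $\kappa\langle t\rangle\to Z_\kappa$ is $1$-connective. By Nakayama's lemma the same holds for the cofiber of $B\langle t\rangle\to Z$ in $D(B\langle t\rangle)$. Thus $Z$ is connective, and $B'=\pi_0Z$ is a quotient of $B\langle t\rangle$.

If $Z_\kappa=0$ then $B'/\mathfrak mB'=0$. If $Z_\kappa=\kappa$ then, by induction on $k$, the map $B\to Z$ becomes invertible after derived tensor product with $B/\mathfrak m^k$. In that case $B'/\mathfrak m^kB'=B/\mathfrak m^k$ for all $k$. Therefore $\Sp(B')\to Y$ is injective with image $Y_U$, and induces isomorphisms on completed local rings. Such a map is the inclusion of an affinoid subdomain \cite[7.3.3 and 8.2.1]{BGR}.

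The algebra map $Z\to B'$ shows that the restriction of $Z$ to $Y_U$ admits an algebra map to the unit. An idempotent algebra with this property is the unit.
\end{proof}

\subsection{Formal schemes}\label{subsection formal}

In this subsection all rings and formal schemes are Noetherian, and $\Nuc$ stands for either $\Nuc^\CS$ or $\Nuc^\Ef$. We take the definitions from \cite[\S2.2]{Matsukawa}, and write $D_\tors(X)$ for the derived category of torsion modules. The following facts are known.
\begin{enumerate}[\normalfont (a)]
\item These three categories form Zariski sheaves. There are tensor functors $\Nuc^\CS(X)\to\Nuc^\Ef(X)\to D_\tors(X)$, the first of which is fully faithful (\cite[Corollary 7.6]{Efimov}, \cite[\S\S2--3]{Matsukawa}).
\item Let $\Ocal_\eta$ be the idempotent algebra given on an affine open $\Spf(A)$, with ideal of definition $I$, by $R\Gamma(\Spec(A)\setminus V(I),\Ocal)$. Then $D_\tors(X)$ is the quotient of $\Nuc(X)$ by the ideal generated by $\Ocal_\eta$. Moreover, $\Mod_{A/I^n}(\Nuc(A))=D(A/I^n)$ \cite[\S3]{Matsukawa}.
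\item $D_\tors(X)$ has a compact generator \cite[\S2.2]{Matsukawa}. Applying this to formal completions, the kernel of restriction $D_\tors(X)\to D_\tors(U)$ is generated by one perfect complex, for every open $U$.
\item For $X=\Spf(A)$ both nuclear categories are rigid (\cite[Theorem 4.2]{Efimov}, \cite[Example 3.34]{AM}). Completed free modules of countable rank map symmetric monoidally to $\Nuc^\CS(A)$. This category is generated by $V=(\bigoplus_\NN A)^\wedge_I$, and $\hom(1,V\otimes-)$ is conservative on it \cite[\S7]{Efimov}.
\end{enumerate}

\begin{lemma}\label{lemma formal basics}
\hfill
\begin{enumerate}[\normalfont (1)]
\item For every open $U\subseteq X$, restriction identifies $\Nuc(U)$ with the modules over an idempotent algebra $\Ocal_U$.
\item The unit of $\Nuc(A)$ is the limit of the algebras $A/I^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Nuc^\Ef$, part (1) is proven in \cite[\S2.2]{Matsukawa}. For $\Nuc^\CS$, consider first a basic open $U=\{f\neq0\}$ in $X=\Spf(A)$. Restriction preserves the generator $V$, so its right adjoint $j_*$ is conservative. By rigidity $j_*$ preserves colimits and satisfies the projection formula. Hence $\Nuc(U)$ is the category of modules over $\Ocal_U=j_*1$.

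The natural map from the cofiber of $1-ft$ on $A\langle t\rangle\simeq V$ to $\Ocal_U$ is an isomorphism, as one sees by applying $\hom(1,V\otimes-)$. So the formation of $\Ocal_U$ commutes with restriction to basic opens. In particular it restricts to the unit on $U$, and is idempotent. A general pushforward $j_*$ is locally a finite limit of pushforwards from basic opens, so it too preserves colimits, satisfies the projection formula and is fully faithful. This proves (1).

By definition, $\Nuc^\Ef(A)$ is a full subcategory of ind-objects in $D_\tors(A)$, and its unit is a constant ind-object. Maps into the unit can thus be computed in $D_\tors(A)$, where the unit is the limit of the $A/I^n$. Together with (b) this proves (2) for $\Nuc^\Ef$. The case of $\Nuc^\CS$ follows by (a).
\end{proof}

We next compute tensor functors into the derived category of a discrete ring. The diagonal matrix in the proof also appears in \cite[\S3]{Matsukawa}, and localizing by means of perfect complexes is the method of \cite{Bhatt}.

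\begin{lemma}\label{lemma discrete points}
For every discrete Noetherian ring $R$, pullback defines an equivalence $X(R)\simeq\Fun^\otimes(\Nuc(X),D(R))$.
\end{lemma}

\begin{proof}
Let $F:\Nuc(X)\to D(R)$ be a tensor functor. We first show that $F(\Ocal_\eta)=0$. Residue fields detect vanishing in $D(R)$, so we may assume that $R$ is a field. The only idempotent algebras in $D(R)$ are then $0$ and $R$. By remark \ref{remark gluing}, $F$ factors through $\Nuc(A)$ for some affine open $\Spf(A)$.

Let $\varphi:A\to R$ be the induced map and let $f\in I$. The diagonal operator $T$ on $V$ with entries $f^n$ has the form \eqref{eq trace}, with $\sum_nf^ne_n\otimes e_n$ in place of $c_a$. As in lemma \ref{lemma factor}, $F(T)$ factors through a perfect complex. So it has finite rank on $\pi_0F(V)$. But the vectors $F(e_n)$ are linearly independent eigenvectors with eigenvalues $\varphi(f)^n$. Hence $\varphi(f)=0$, and $F(\Ocal_\eta)=0$.

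Return to a general $R$. By (b), every $F$ factors through $D_\tors(X)$. If $X=\Spf(A)$, this category is the quotient of $D(A)$ by the ideal generated by $\Ocal_\eta$. Tensor functors out of it correspond to homomorphisms $A\to R$ under which $I$ becomes nilpotent. This proves the lemma for affine $X$.

In general, let $\mathfrak p$ be a prime of $R$. The fiber of $F$ at $\mathfrak p$ factors through some affine open $U$. Let $P$ be a perfect complex generating the kernel of $D_\tors(X)\to D_\tors(U)$. The perfect complex $F(P)$ has zero fiber at $\mathfrak p$, so it vanishes in a neighborhood of $\mathfrak p$. On that neighborhood $F$ belongs to $\Tcal_U$. We conclude by remark \ref{remark gluing}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm formal}]
We may assume that $Y=\Spf(B)$, with ideal of definition $J$. By lemma \ref{lemma discrete points}, reduction modulo the powers of $J$ defines a map
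\[
r:\Tcal_X(Y)\to\lim_n\Fun^\otimes(\Nuc(X),D(B/J^n))\simeq\Hom(Y,X),
\]
which is left inverse to the map in the statement.

Suppose first that $X$ is affine, and put $\Ccal=\Nuc(X)$. Since $\Ccal$ is rigid, multiplication identifies it with the category of modules over a commutative algebra $\Delta$ in $\Ccal\otimes\Ccal$ \cite[Chapter 1, \S9]{GR}. A pair of tensor functors $F,G:\Ccal\to\Nuc(B)$ defines a tensor functor on $\Ccal\otimes\Ccal$. Let $\Delta_{F,G}$ be the image of $\Delta$ under this functor.

An isomorphism $F\simeq G$ is an extension of that functor along the multiplication map. By \cite[Corollary 4.8.5.21]{HA}, this is the same as a map of commutative algebras $\Delta_{F,G}\to1$. Likewise, an isomorphism between the reductions modulo $J^n$ is a map $\Delta_{F,G}\to B/J^n$. Lemma \ref{lemma formal basics}(2) now shows that $r$ induces equivalences on path spaces. Since $r$ has a section, it is an equivalence.

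For general $X$ it remains, by remark \ref{remark gluing}, to show that each $F$ lies locally in some $\Tcal_U$. After localizing $Y$ we may assume that $r(F)$ factors through an affine open $U$. Then $F(\Ocal_U)$ becomes the unit modulo each $J^n$, so its space of algebra maps to $B/J^n$ is contractible. By lemma \ref{lemma formal basics}(2) it admits an algebra map to $1$. Being idempotent, it is the unit, and so $F$ belongs to $\Tcal_U$.
\end{proof}

\begin{thebibliography}{And23}

\bibitem[And21]{And21} G. Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[And23]{And23} G. Andreychev, \emph{$K$-Theorie adischer R\"aume}, arXiv:2311.04394.

\bibitem[AM24]{AM} J. Ansch\"utz and L. Mann, \emph{Descent for solid quasi-coherent sheaves on perfectoid spaces}, arXiv:2403.01951.

\bibitem[Ber90]{Berkovich} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

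\bibitem[Bha16]{Bhatt} B. Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016), 403--461.

\bibitem[BGR84]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[CS20]{Analytic} D. Clausen and P. Scholze, \emph{Lectures on analytic geometry}, lecture notes, Bonn, 2020.

\bibitem[Efi25]{Efimov} A. Efimov, \emph{Localizing invariants of inverse limits}, arXiv:2502.04123.

\bibitem[GR17]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[KST16]{KST} M. Kerz, S. Saito and G. Tamme, \emph{Towards a non-archimedean analytic analog of the Bass--Quillen conjecture}, arXiv:1608.00703.

\bibitem[Kes25]{Kesting} Y. Kesting, \emph{Categorical K\"unneth formulas for analytic stacks}, arXiv:2507.08566.

\bibitem[LLS26]{LLS} I. Levy, J. Liang and V. Sosnilo, \emph{Dualizable additive categories}, arXiv:2608.04898.

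\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat26]{Matsukawa} H. Matsukawa, \emph{Reconstruction of formal schemes from categories of nuclear modules}, arXiv:2607.10184.

\bibitem[MP25]{MP} M. Montagnani and E. Pavia, \emph{An axiomatic approach to analytic $1$-affineness}, arXiv:2509.04341.

\bibitem[Put82]{vdP} M. van der Put, \emph{Cohomology on affinoid spaces}, Compositio Math. 45 (1982), 165--198.

\bibitem[Sch02]{Schneider} P. Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Sch17]{Diamonds} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Ser62]{Serre} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem[Ste23]{Stefanich} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, arXiv preprint, 2023.

\end{thebibliography}

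\end{document}
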